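\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bj}{\mathbf j}
\newcommand{\bM}{\mathbf M}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bt}{\boldsymbol\theta}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A Siegel--Shidlovskii theorem for difference equations]{A Siegel--Shidlovskii theorem for difference equations, with applications to renewal sequences and multiple zeta sums}
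\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_k(\theta)$ be the probability that uniform sampling finds the first $k$ intervals of a GEM$(\theta)$ partition before any other. We prove that for given $k$ and $\delta$, at almost all rational $\theta$ the numbers $u_2(\theta),\ldots,u_k(\theta)$ satisfy no polynomial relation of degree at most $\delta$ over $\Q$. This is a case of a general theorem on linear difference systems of arithmetic type: at all but $O(q^{1-\eta})$ of the points $a/q$ of a bounded interval, every relation of bounded degree between the values of a solution comes from a relation between the functions. The theorem covers Mellin transforms of solutions of Picard--Fuchs equations. It shows that the multiple Hurwitz zeta values of bounded weight are linearly independent at almost all rational points. For $u_2$, and for the Hurwitz zeta function at a fixed integer $k\ge2$, only $O(\log^2Q)$ points of $(0,1]$ with denominator at most $Q$ can give a rational value.
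\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cut $[0,1]$ into consecutive intervals of lengths
\[
W_1,\qquad (1-W_1)W_2,\qquad (1-W_1)(1-W_2)W_3,\ \ldots,
\]
where the $W_i$ are i.i.d.\ beta$(1,\theta)$, and throw independent uniform points on $[0,1]$. Let $u_k(\theta)$ be the probability that each of the first $k$ intervals receives a point before any later interval does. This is the renewal sequence of the GEM$(\theta)$-biased permutation \cite{PT}. Duchamps, Pitman and Tang \cite{DPT} found that for $\theta=1$
\begin{equation}\label{eq:DPT}
2u_k+3u_{k-1}+u_{k-2}=2\zeta(k)\qquad(k\ge2),
\end{equation}
and that Catalan's constant appears in $u_2$ at half-integers $\theta$. They also compared their integrals with those in Beukers' irrationality proof for $\zeta(3)$. It is natural to ask what kind of numbers the $u_k(\theta)$ are for rational $\theta$, and which relations hold between them.

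The proof of \eqref{eq:DPT} uses the \emph{multiple Hurwitz zeta functions}
\[
\zeta(s_1,\ldots,s_r;x):=\sum_{0<n_1<\cdots<n_r}\frac1{(n_1+x)^{s_1}\cdots(n_r+x)^{s_r}},
\]
where the $s_i$ are positive integers with $s_r\ge2$. The \emph{weight} is $s_1+\cdots+s_r$, and the empty index gives the function $1$. These functions satisfy
\begin{equation}\label{eq:hurwitz}
\zeta(s_1,\ldots,s_r;x)=\zeta(s_1,\ldots,s_r;x+1)+(x+1)^{-s_1}\zeta(s_2,\ldots,s_r;x+1).
\end{equation}
We show that a difference equation of this kind controls the arithmetic of the values at almost every rational point.

For $M\in GL_N(\Q(x))$ put $M_j(x):=M(x+j-1)\cdots M(x)$. Call $M$ \emph{arithmetic} if there are constants $c,x_0$ such that the following holds for every $q\ge2$, every $\theta\in q^{-1}\Z$ with $\theta>x_0$, and all $n\ge n_0(q,\theta)$:
\begin{equation}\label{eq:arith}
\begin{gathered}
\text{the entries of $M_1(\theta),\ldots,M_n(\theta)$ have absolute value at most $q^{cn}$,}\\
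\text{and they have a common denominator at most $q^{cn}$.}
\end{gathered}
\end{equation}
A \emph{solution} is a column $Y$ of functions which are holomorphic and of at most exponential growth in some right half-plane, and satisfy
\[
Y(x+1)=M(x)Y(x).
\]
It extends meromorphically to $\C$. Let $\cA$ be the set of $\C(x)$-linear combinations of entries of solutions of arithmetic systems. Direct sums and tensor products of arithmetic matrices are arithmetic. So $\cA$ is a $\C(x)$-algebra, and any finite subset of $\cA$ comes from a single solution.

Say that a property holds \emph{at almost all rational points} if for each bounded interval $J$ there is an $\eta>0$ such that, as $q\to\infty$, it fails at only $O(q^{1-\eta})$ points of $J\cap q^{-1}\Z$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $f_1,\ldots,f_m\in\cA$.
\begin{enumerate}[(i).]
\item If $f_1,\ldots,f_m$ are linearly independent over $\Q(x)$, then at almost all rational points their values are linearly independent over $\Q$.
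\item Let $\delta\ge1$. At almost all rational points $\theta$, every $R\in\Q[X_1,\ldots,X_m]$ of degree at most $\delta$ with $R(f_1(\theta),\ldots,f_m(\theta))=0$ has the form $\widetilde R(\theta,X_1,\ldots,X_m)$, where $\widetilde R\in\Q[x,X_1,\ldots,X_m]$ and $\widetilde R(x,f_1(x),\ldots,f_m(x))$ vanishes identically.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof}. There is no restriction on the size of the coefficients of a relation. Constants belong to $\cA$, so the list may include $\pi$ or any other given numbers. The first application concerns the renewal sequence.

\begin{corollary}\label{cor:gem}
Let $k\ge2$ and $\delta\ge1$. At almost all rational points $\theta>0$, no non-zero polynomial over $\Q$ of degree at most $\delta$ vanishes at $(u_2(\theta),\ldots,u_k(\theta))$.
\end{corollary}

Exceptions do occur. At $\theta=1$, formula \eqref{eq:DPT} turns $5\zeta(4)=2\zeta(2)^2$ into a quadratic relation between $u_2,u_3,u_4$. In the same way, the many relations between multiple zeta values make $x=0$ an exception to the next statement.

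\begin{corollary}\label{cor:hurwitz}
Let $w\ge2$. At almost all rational points $x$, the $2^{w-1}$ multiple Hurwitz zeta values of weight at most $w$ are linearly independent over $\Q$. In particular this holds for $1,\zeta(2;x),\zeta(3;x),\ldots,\zeta(w;x)$.
\end{corollary}

The algebra $\cA$ is much larger than these examples suggest. Recall that Picard--Fuchs operators and the minimal differential operators of $G$-functions are $G$-operators \cite{A89,A00}.

\begin{corollary}\label{cor:mellin}
Let $0\le\alpha<\beta$ be real algebraic numbers. Let $g$ be analytic and integrable on $(\alpha,\beta)$, and annihilated by a $G$-operator in $\Q[z,d/dz]$. Then
\[
f(x):=\int_\alpha^\beta z^{x-1}g(z)\,dz
\]
belongs to $\cA$. Unless $f$ is a rational function, for each $\delta$ its value at almost all rational points is not an algebraic number of degree at most $\delta$.
\end{corollary}

For equations of first order the exceptional set is far smaller.

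\begin{theorem}\label{thm:log}
Let $f$ be $u_2$, or $\zeta(k;\cdot)$ for a fixed $k\ge2$. Among the rational numbers in $(0,1]$ with denominator at most $Q$, there are only $O(\log^2Q)$ at which $f$ takes a rational value.
\end{theorem}

These results do not decide the nature of any one prescribed value. Nor do they give transcendence, since the exceptional set depends on $\delta$. The closest earlier work known to us is as follows.
\begin{itemize}
\item For $E$-functions, the Siegel--Shidlovskii theorem \cite{Sh}, as refined by Beukers \cite{Be}, lifts all relations at a non-zero algebraic point which is not a singularity. For $G$-functions, relations of bounded degree are controlled at points very close to the origin \cite{Bo,A89}. Hurwitz zeta values are values at a singular point, where these theorems do not apply.
\item Few individual values are known to be irrational, apart from those given by powers of $\pi$. They include $\zeta(3)$ \cite{Ap}, $\zeta(2;1/3)$ \cite{CDT} and, recently, $\zeta(5)$ \cite{Fa,Da}. When the weight grows, there are lower bounds for the number of irrational or independent values \cite{BR,Fi,FLSZ}.
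\item For fixed $k$, the reflection formula shows that at least one of $\zeta(k;x)$ and $\zeta(k;1-x)$ is transcendental when $x\in(0,1)$ is rational and $x\ne1/2$. We know of no earlier result which gives irrationality for a larger proportion of points than this one half. See \cite{GMR,LL} for the Chowla--Milnor conjecture, which concerns relations between values at different points, and \cite{KP} for $p$-adic values.
\item For periods of curves, such as values of the beta function, linear relations are understood at every rational point \cite{WW}. That method does not reach periods of higher weight.
\item Counts of rational points on graphs of special functions, as in \cite{Ma,BJ}, need a bound on the height of the value.
\item The functional independence needed for Corollary \ref{cor:hurwitz} is due to Bouillot \cite{Bou}.
\end{itemize}

The proof is in the spirit of Schneider's method. A relation at $\theta$ is carried by the equation to all the points $\theta+j$, with heights growing only geometrically. If there are $L$ exceptional points with denominator $q$, we interpolate on a window of length $n$ at distance $\rho n$ from the origin, with $\rho$ close to $L/\log q$. Each degree of the auxiliary polynomial then gains about $\log\rho$ and costs about $\log(q/L)$. Passing to a tensor power turns a single relation into an exponentially large loss of dimension.

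Several tools are borrowed. The auxiliary function is built from Taylor coefficients as in Waldschmidt \cite{Wa}. Simultaneous approximation replaces an independence criterion, much as in \cite{FZ}. The use of many variables to improve a one-variable estimate is familiar from \cite{CDT}. Our zero estimate is modelled on Shidlovskii's lemma \cite{Sh}; see \cite{AV} for a $q$-difference version, and \cite[Section 5]{FLSZ} for a non-vanishing argument based on a first order difference equation.

\bigskip
\noindent{\bf Organization of the paper:}
\begin{itemize}
\item Section \ref{sec:systems} gives two families of arithmetic systems.
\item Section \ref{sec:tools} constructs auxiliary functions and proves the zero estimate.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollaries \ref{cor:hurwitz} and \ref{cor:mellin}.
\item Section \ref{sec:gem} finds a difference equation for the GEM$(\theta)$ renewal sequence and proves Corollary \ref{cor:gem}.
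\item Section \ref{sec:log} proves Theorem \ref{thm:log}.
\end{itemize}

\section{Triangular systems and Mellin transforms}\label{sec:systems}

We write $(y)_n:=y(y+1)\cdots(y+n-1)$ and $\N_0:=\{0,1,2,\ldots\}$.

\begin{lemma}\label{lem:den}
Let $q\ge2$ and $y\in q^{-1}\Z$. Then $q^{2n}\binom yn\in\Z$ for all $n\ge0$. If $y>0$ and $n$ is large, the numbers $1/(y+j)$, $0\le j\le n$, have a common denominator at most $q^{5n}$.
\end{lemma}

\begin{proof}
At a prime not dividing $q$, the number $y$ is integral, and so is $\binom yn$. At a prime dividing $q$, use that $q^nn!\binom yn$ is an integer and that the valuation of $n!$ is at most $n$.

Let $d_n:=\operatorname{lcm}(1,\ldots,n)$. It is at most $4^n$ and is divisible by each $\binom nj$. Put $\Omega:=q^{2n+1}d_n(y)_{n+1}/n!$. Then
\[
\frac{\Omega}{y+j}=q^{2n+1}\,\frac{d_n}{\binom nj}\binom{y+j-1}{j}\binom{y+n}{n-j}\in q\Z .
\]
So $\Omega$ is a positive integer and a common denominator. As $(y)_{n+1}/n!$ grows polynomially, $\Omega\le q^{5n}$ for large $n$.
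\end{proof}

\begin{lemma}\label{lem:tri}
A triangular matrix over $\Q(x)$ with diagonal entries $\pm1$ and only rational poles is arithmetic.
\end{lemma}

\begin{proof}
An entry of $M_j(\theta)$ is a sum of $O(j^{N-1})$ terms. Up to sign, each term is a product of at most $N-1$ off-diagonal entries evaluated at points $\theta+i$ with $0\le i<j$. So the entries grow polynomially in $j$. For the denominators, expand the entries of $M$ in partial fractions and apply Lemma \ref{lem:den} to $y=\theta-a$ for each pole $a$.
\end{proof}

A \emph{$G$-function} is a power series with algebraic coefficients which satisfies a linear differential equation with polynomial coefficients, and for which the conjugates and a common denominator of the first $n$ coefficients grow at most geometrically. Put $w:=1/z$. Let $\mathcal N$ be the differential ring of finite sums of terms $w^a(\log w)^sG(w)$, with $a\in\Q$, $s\in\N_0$ and $G$ a $G$-function. The only fact about $G$-operators that we use is the theorem of Andr\'e, Chudnovsky and Katz \cite[Section 3]{A00}: \emph{a $G$-operator is Fuchsian with rational exponents, and has at infinity a basis of solutions in $\mathcal N$.}

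\begin{proposition}\label{prop:mellin}
The function $f$ of Corollary \ref{cor:mellin} belongs to $\cA$.
\end{proposition}

\begin{proof}
Let $\cL$ be the operator, and extend $g$ by zero to the real line. The distribution $\cL g$ is supported on $\{\alpha,\beta\}$. So it is killed by a non-zero polynomial over $\Q$ which vanishes at these points. Multiply $\cL$ on the left by this polynomial and by an integer power of $z$, to get
\[
\cL=\sum_{i=0}^Nz^iA_i\Big(z\frac d{dz}\Big),\qquad A_i\in\Q[x],\quad A_0A_N\ne0,\quad N\ge1 .
\]
Pairing with $z^{x-1}$ for large $\re x$ gives
\begin{equation}\label{eq:rec}
\sum_{i=0}^NA_i(-x-i)f(x+i)=0 .
\end{equation}
Thus $(f(x),\ldots,f(x+N-1))$ is a solution for the companion matrix $M$ of \eqref{eq:rec}, the growth condition being clear. It remains to check \eqref{eq:arith}.

Let $\theta\in q^{-1}\Z$ be large. The entries of $M_j(\theta)$ are terms of the sequences $(I_j)_{j\ge0}$ which satisfy \eqref{eq:rec} along $\theta+\N_0$ and start from a standard basis vector. For such a sequence, the formal series $U:=\sum_jI_jw^{\theta+j}$ satisfies $\cL U=w^\theta p(z)$ with $p\in\Q[z]$ of degree at most $N$.

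Let $U_1,U_2,\ldots$ be a basis in $\mathcal N$ of the solutions of $\cL$. Their Wronskian is an algebraic constant times a product of rational powers of linear polynomials, because $\cL$ is Fuchsian with rational exponents. Hence its reciprocal lies in $\mathcal N$. Variation of constants provides $V_1,V_2,\ldots\in\mathcal N$, independent of $\theta$, such that
\[
\widetilde U:=\sum_bU_b\int V_b\,w^\theta p(1/w)\,dw
\]
also satisfies $\cL\widetilde U=w^\theta p(z)$. Here the integrals are taken term by term. Every exponent of $w$ in $U-\widetilde U$ is at least $\theta-O(1)$. But the least exponent in a non-zero formal solution of $\cL$ is a root of the indicial polynomial. So $U=\widetilde U$ when $\theta$ exceeds a constant $x_0$.

Consequently $I_j$ is a sum of $O(j+1)$ terms. Each is a product of a bounded integer, a coefficient of $p$, two coefficients of fixed $G$-functions with indices at most $j+O(1)$, and a bounded power of $1/(\theta+a+l)$. Here $a$ lies in a fixed finite set of rationals, and $0\le l\le j+O(1)$. By Lemma \ref{lem:den}, for large $n$ the numbers $I_0,\ldots,I_{n+N}$ have absolute value at most $q^{cn}$, and one positive integer at most $q^{cn}$ multiplies them all into algebraic integers, with $c$ depending only on $\cL$. Since they are rational, \eqref{eq:arith} follows.
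\end{proof}

\section{Auxiliary functions and a zero estimate}\label{sec:tools}

\begin{lemma}\label{lem:box}
Let $\nu,\ell\ge1$, $\rho\ge2$ and $d\ge0$ be integers. Let each of $\psi_1,\ldots,\psi_U$ be a product of $\nu$ functions, one of each variable $z_1,\ldots,z_\nu$. Suppose every factor is holomorphic on $|z|\le\rho$, bounded by $A$ on $|z|\le1$, and bounded by $A\rho^d$ on $|z|\le\rho$. If $H^U\ge\rho^{2\ell(d+\ell)^\nu}$, there are integers $p_u$, not all zero, with $|p_u|\le H$ and
\[
\Big|\sum_up_u\psi_u\Big|\le5\nu(d+\ell+2)^\nu\,UA^\nu H\rho^{-\ell}\qquad\text{on the unit polydisc.}
\]
\end{lemma}

\begin{proof}
The $j$th Taylor coefficient of a factor is at most $A\min(1,\rho^{d-j})$. For any $p$ with $|p_u|\le H$, the terms of $\sum p_u\psi_u$ in which some exponent is at least $d+\ell$ therefore contribute at most $2\nu(d+2)^{\nu-1}UA^\nu H\rho^{-\ell}$.

Each of the other $(d+\ell)^\nu$ Taylor coefficients lies in a square of side $2UA^\nu H$. Cut that square into $\rho^{2\ell}$ equal squares. There are more than $H^U$ integer vectors with $0\le p_u\le H$, so two of them put every coefficient in the same small square. Take their difference.
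\end{proof}

The next lemma is the usual Schwartz--Zippel argument.

\begin{lemma}\label{lem:SZ}
Let $\mathcal W$ be a finite-dimensional space of functions, each non-zero element of which has at most $Z$ zeros in a finite set $\cX$. Then a non-zero element of $\mathcal W^{\otimes\nu}$ vanishes on at most a proportion $\nu Z/|\cX|$ of $\cX^\nu$.
\end{lemma}

\begin{proof}
Expand in a basis of $\mathcal W$ in the last variable, and choose a non-zero coefficient. Wherever this coefficient does not vanish, at most $Z$ values of the last variable give a zero. Now use induction on $\nu$.
\end{proof}

For the rest of this section, fix $\nu\ge1$ and $M\in GL_N(\Q(x))$ such that $M$ and $M^{-1}$ have no pole in $\re x>-1$. Put $M_0:=I$ and $M_{-j}(x):=M_j(x-j)^{-1}$. For $\bx=(x_1,\ldots,x_\nu)$ and $\bj\in\Z^\nu$, put
\[
\bM_\bj(\bx):=M_{j_1}(x_1)\otimes\cdots\otimes M_{j_\nu}(x_\nu).
\]
Let $\K:=\C(x_1,\ldots,x_\nu)$, and let $\cE$ be the space of row vectors of length $N^\nu$ over $\K$. The formula
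\[
(\sigma^\bj P)(\bx):=P(\bx+\bj)\,\bM_\bj(\bx)
\]
defines an action of $\Z^\nu$ on $\cE$ by semilinear bijections. A \emph{submodule} is a $\K$-subspace stable under this action.

The \emph{class} of $\bt\in(0,1]^\nu$ is the set $\bt+\N_0^\nu$. Any column $y(\bt)\in\C^{N^\nu}$ extends to a \emph{discrete solution} on the class, namely $y(\bt+\bj):=\bM_\bj(\bt)y(\bt)$. If $P$ has polynomial entries and both $\bx$ and $\bx+\bj$ lie in the class, then $\sigma^\bj P$ is regular at $\bx$ and
\begin{equation}\label{eq:shift}
(\sigma^\bj P)(\bx)\,y(\bx)=P(\bx+\bj)\,y(\bx+\bj).
\end{equation}

\begin{lemma}\label{lem:zero}
Let $\Theta\subset(0,1]$ have $L\ge1$ elements, and let $y$ be given as a discrete solution on the class of each $\bt\in\Theta^\nu$. Let $n_1\ge0$, let $n$ be large in terms of $M$ and $\nu$, and put
\[
\cX:=\{\theta+j:\ \theta\in\Theta,\ n_1\le j<n_1+n\}.
\]
Suppose that $P\in\cE\setminus\{0\}$ has polynomial entries of degree at most $Ln/(4\nu N^\nu)$ in each variable, and that $Py=0$ on $\cX^\nu$. Let $\cM$ be the submodule generated by $P$. Then for at least half of the $\bt\in\Theta^\nu$, every $G\in\cM$ with polynomial entries satisfies $Gy=0$ on the whole class of $\bt$.
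\end{lemma}

\begin{proof}
The span of the $\sigma^\bj P$ with $\bj\in\N_0^\nu$ and $\sum j_l\le t$ increases strictly with $t$ until it equals $\cM$. So $\cM$ has a basis of such vectors with $\sum j_l<N^\nu$. Clear their denominators and arrange them as the rows of a polynomial matrix $\mathcal P$. Let $\Delta$ be a non-zero maximal minor of $\mathcal P$. Its degree in each variable is at most $Ln/(4\nu)+O(1)$.

Define $\cX'$ like $\cX$, with $n-N^\nu$ in place of $n$. By \eqref{eq:shift}, $\mathcal Py=0$ on $(\cX')^\nu$. By Lemma \ref{lem:SZ}, for large $n$ the minor $\Delta$ vanishes on at most half of $(\cX')^\nu$. So at least half of the classes contain a point $\bx\in(\cX')^\nu$ with $\Delta(\bx)\ne0$.

Fix such a point. By Cramer's rule, an element of $\cM$ which is regular at $\bx$ is a combination of the rows of $\mathcal P$ with coefficients regular at $\bx$. Hence it annihilates $y(\bx)$. Apply this to $\sigma^{\bx'-\bx}G$, for any $\bx'$ in the class of $\bx$, and use \eqref{eq:shift}.
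\end{proof}

\begin{lemma}\label{lem:bounded}
There is a constant $d_0=d_0(M,\nu)$ with the following property. Let $\cE_0\subset\cE$ be a coordinate subspace and $\cM$ a submodule with $\cM\cap\cE_0\ne0$. Then $\cM\cap\cE_0$ contains a non-zero vector whose entries are polynomials of degree at most $d_0$.
\end{lemma}

\begin{proof}
If $\dim\cM=t$, then $\bigwedge^t\cM$ is a one-dimensional submodule of $\bigwedge^t\cE$. By the Jordan--H\"older theorem, such submodules fall into finitely many isomorphism types. Those of a given type are spanned by vectors $\omega$ with $\sigma^\bj\omega=\lambda_\bj\omega$ for all $\bj$, where the $\lambda_\bj\in\K$ are fixed.

These vectors form a finite-dimensional space over $\C$. Indeed, a minimal $\K$-linear relation between them, scaled to have one coefficient $1$, has coefficients invariant under $\Z^\nu$, which are therefore constant. After multiplying by a common denominator, we see that $\bigwedge^t\cM$ is always spanned by a vector $\omega$ with polynomial entries of bounded degree. Finally $\cM\cap\cE_0=\{G\in\cE_0:G\wedge\omega=0\}$, and Cramer's rule gives a non-zero solution of bounded degree.
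\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $Y=(Y_1,\ldots,Y_N)$ be a solution of an arithmetic system. Call it \emph{normalized} if $Y$, $M$ and $M^{-1}$ are holomorphic in $\re x>-1$, if $|Y(x)|\le e^{c(1+|x|)}$ for $\re x\ge0$, and if \eqref{eq:arith} holds with $x_0=0$. Translating $x$ by a large integer normalizes any solution, and does not change the $\C(x)$-span of its entries. Put
\[
\bY(\bx):=Y(x_1)\otimes\cdots\otimes Y(x_\nu),
\]
and let $D(\bt)$ be the dimension of the $\Q$-span of the entries of $\bY(\bt)$.

\begin{proposition}\label{prop:key}
Let $Y$ be normalized, with $Y_1,\ldots,Y_r$ linearly independent over $\C(x)$, and let $\nu\ge1$. There are $\eta>0$ and $q_0$, depending only on the system, $Y$ and $\nu$, with the following property. If $q\ge q_0$ and $\Theta\subset(0,1]\cap q^{-1}\Z$ satisfies
\[
1\le D(\bt)\le r^\nu/36\qquad\text{for all }\bt\in\Theta^\nu,
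\]
then $|\Theta|<q^{1-\eta}$.
\end{proposition}

\begin{proof}
Suppose that $L:=|\Theta|\ge q^{1-\eta}$, with $q$ large and $\eta\le1/4$ to be chosen. We keep $q$ and $\Theta$ fixed and let $n\to\infty$.

\smallskip\noindent\emph{Step 1: parameters.} Put
\[
\rho:=\Big\lfloor\frac L{\log q}\Big\rfloor,\qquad\ell:=\Big\lfloor\frac{Ln}{4\nu^2N^\nu}\Big\rfloor,\qquad d:=\nu\ell,
\]
and let $\cX$ be as in Lemma \ref{lem:zero}, with $n_1=\rho n$. For $0\le a<d$, $1\le t\le\rho$ and $|x-\rho n|\le tn$, we have
\begin{equation}\label{eq:binom}
\left|\binom{q(x-\rho n)}{a}\right|\le\frac{(2qtn)^a}{a!}\le\Big(\frac{2eqtn}{d}\Big)^d .
\end{equation}
Put $A:=(2eqn/d)^de^{c(1+2\rho n)}$. Note that $\rho n\log q\le Ln$, and that $Ln/d\to4\nu N^\nu$. So there is a constant $c_1\ge1$, independent of $q$ and $\Theta$, such that
\[
h:=c_1d\log(3q/L)
\]
has the following properties for large $n$. First, $A^\nu\le e^h$. Second, by \eqref{eq:arith}, for each $\bt\in\Theta^\nu$ the entries of the matrices $\bM_\bj(\bt)$ with $0\le j_l\le2\rho n$ are bounded by $e^h$ and have a common denominator at most $e^h$.

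Choose $\eta:=1/(4c_1\nu r^\nu)$. For large $q$ we have $\log\rho\ge\frac12\log q$, and hence
\begin{equation}\label{eq:gain}
r^\nu h\le\ell\log\rho .
\end{equation}

\smallskip\noindent\emph{Step 2: the auxiliary function.} Apply Lemma \ref{lem:box}, in the variables $z_l=(x_l-\rho n)/n$, to the $U=(rd)^\nu$ functions
\[
\prod_{l=1}^\nu\binom{q(x_l-\rho n)}{a_l}Y_{i_l}(x_l),\qquad0\le a_l<d,\quad1\le i_l\le r .
\]
The bounds on the factors follow from \eqref{eq:binom}. Since $(1+1/\nu)^\nu<3$, we may take
\[
H:=\rho^{6\ell/r^\nu}.
\]
The resulting combination has the form $P\bY$. Here $P$ is a non-zero polynomial vector of degree less than $d$ in each variable. It lies in the coordinate subspace $\cE_0$ indexed by $\{1,\ldots,r\}^\nu$. For $\bx\in\cX^\nu$ the vector $P(\bx)$ has integer entries, and
\begin{equation}\label{eq:small}
|P(\bx)|\le He^{h+o(n)},\qquad|P(\bx)\bY(\bx)|\le He^{h+o(n)}\rho^{-\ell}.
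\end{equation}

\smallskip\noindent\emph{Step 3: integral discrete solutions.} Fix $\bt\in\Theta^\nu$ and write $D=D(\bt)$. Independently of $n$, we can write
\[
\bY(\bt)=\xi\sum_{j=1}^D\omega_jv_j,\qquad\xi\ne0,\quad\omega_1=1,\quad\omega_j\in\C,\quad v_j\in\Z^{N^\nu}.
\]
Put $X:=\lceil He^{4h}\rceil$. Dirichlet's theorem gives an integer $w_1$ with $1\le w_1\le X^{2D}$, and Gaussian integers $w_2,\ldots,w_D$, such that $|w_1\omega_j-w_j|\le2/X$. Let $y$ be the discrete solution with $y(\bt):=\sum_jw_jv_j$. Then
\begin{equation}\label{eq:approx}
y(\bt)=w_1\xi^{-1}\,\bY(\bt)+O(1/X).
\end{equation}

Let $\bx\in\cX^\nu$ lie in the class of $\bt$. Some positive integer at most $e^h$ multiplies $P(\bx)y(\bx)$ into a Gaussian integer. On the other hand, \eqref{eq:small} and \eqref{eq:approx} give
\begin{align*}
e^h|P(\bx)y(\bx)|&\le e^{o(n)}\big(X^{2D}He^{2h}\rho^{-\ell}+He^{3h}/X\big)\\
&\le e^{o(n)}\big(H^{3D}e^{10Dh}\rho^{-\ell}+e^{-h}\big).
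\end{align*}
As $D\le r^\nu/36$, we have $H^{3D}\le\rho^{\ell/2}$, while $e^{10Dh}\le\rho^{\ell/3}$ by \eqref{eq:gain}. So the right side tends to $0$. Hence $Py=0$ on all of $\cX^\nu$ once $n$ is large.

\smallskip\noindent\emph{Step 4: passage to the limit.} By Lemmas \ref{lem:zero} and \ref{lem:bounded}, for each large $n$ there is a non-zero polynomial vector $G_n\in\cE_0$, of degree at most $d_0$, such that $G_n(\bt)y(\bt)=0$ for at least half of the $\bt\in\Theta^\nu$. Scale $G_n$ so that its largest coefficient has modulus $1$. Along a subsequence, the set of these $\bt$ is constant and $G_n$ converges to some $G\ne0$. By \eqref{eq:approx}, $\xi y(\bt)/w_1\to\bY(\bt)$. So $G\bY$ vanishes on at least half of $\Theta^\nu$.

Let $\mathcal W$ be the span of the linearly independent functions $x^aY_i(x)$, with $a\le d_0$ and $i\le r$. Then $G\bY$ is a non-zero element of $\mathcal W^{\otimes\nu}$. By compactness of the unit sphere of $\mathcal W$ and Hurwitz's theorem on limits of holomorphic functions, the number of zeros in $[0,1]$ of a non-zero element of $\mathcal W$ is at most some constant $Z$, independent of $q$. Lemma \ref{lem:SZ} now gives $L\le2\nu Z$, which is false for large $q$.
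\end{proof}

We deduce a form of the main theorem which allows arbitrary complex coefficients from a space of bounded dimension. For $\Q$-subspaces $E,E'$ of $\C$, let $EE'$ denote the span of the products of their elements.

\begin{proposition}\label{prop:uniform}
Let $f_1,\ldots,f_m\in\cA$ be linearly independent over $\C(x)$, let $J$ be a bounded interval, and let $s\ge1$. There is an $\eta>0$ such that, uniformly over all $\Q$-subspaces $E\subset\C$ of dimension at most $s$, only $O(q^{1-\eta})$ points $\theta\in J\cap q^{-1}\Z$ admit a relation
\[
e_1f_1(\theta)+\cdots+e_mf_m(\theta)=0,\qquad e\in E^m\setminus\{0\}.
\]
\end{proposition}

\begin{proof}
Integer translations preserve $\cA$, so we may assume $J=(0,1]$. Choose a normalized solution $Y$ whose $\C(x)$-span contains the $f_i$. Order its entries so that $Y_1,\ldots,Y_r$ is a basis of this span. For some non-zero $b\in\C[x]$ there are matrices $B,B'$ over $\C[x]$ with
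\[
bf_i=\sum_{j\le r}B_{ij}Y_j,\qquad bY_i=\sum_{j\le r}B'_{ij}Y_j,
\]
and $B$ has rank $m$. Let $E_0$ be the $\Q$-span of the coefficients of the entries of $B$ and $B'$. Discard the finitely many $\theta\in J$ at which $b(\theta)=0$, or $Y(\theta)=0$, or $B(\theta)$ has rank less than $m$. Let $\Theta$ be the set of remaining points of $J\cap q^{-1}\Z$ which admit a relation.

For $\theta\in\Theta$, the vector $\gamma:=eB(\theta)$ is non-zero, has entries in $EE_0$, and satisfies $\sum_{j\le r}\gamma_jY_j(\theta)=0$. Choose $k$ with $\gamma_k\ne0$. Then for every $i\le N$,
\[
\gamma_kb(\theta)\,Y_i(\theta)=\sum_{j\le r,\ j\ne k}\big(\gamma_kB'_{ij}(\theta)-\gamma_jB'_{ik}(\theta)\big)Y_j(\theta).
\]
The coefficients on the right lie in $E_1:=EE_0E_0$, which has dimension at most $s_1:=s(\dim E_0)^2$ and does not depend on $\theta$. Products of $\nu$ elements of $E_1$ span a space of dimension at most $(\nu+1)^{s_1}$. Multiplying $\bY(\bt)$ by a non-zero scalar does not change $D(\bt)$. Therefore
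\[
1\le D(\bt)\le(\nu+1)^{s_1}(r-1)^\nu\qquad(\bt\in\Theta^\nu).
\]
Choose $\nu$, in terms of $r$ and $s_1$ only, so that the right side is at most $r^\nu/36$. Proposition \ref{prop:key} completes the proof.
\end{proof}

The uniformity in $E$ also gives independence at several points. For fixed $\nu$, the $m^\nu$ products $f_{i_1}(\theta_1)\cdots f_{i_\nu}(\theta_\nu)$ are linearly independent over $\Q$ for all but $O(q^{\nu-\eta})$ tuples in $(J\cap q^{-1}\Z)^\nu$. To see this, use induction on $\nu$, taking for $E$ the span of the products formed at the first $\nu-1$ points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i). Choose a basis $g_1,\ldots,g_t$ of the $\C(x)$-span of the $f_i$ such that $f_i=\sum_jB_{ij}g_j$ with $B_{ij}\in\C[x]$. Write $B=\sum_l\xi_lB_l$, where the numbers $\xi_l$ are linearly independent over $\Q$ and the $B_l$ are matrices over $\Q[x]$. The block matrix $(B_1\,|\,B_2\,|\cdots)$ has rank $m$, since the $f_i$ are independent over $\Q(x)$. It keeps this rank at all but finitely many rational $\theta$. At such a point, a non-zero $e\in\Q^m$ gives a non-zero vector $eB(\theta)$ with entries in $E:=\sum_l\Q\xi_l$. So a rational relation between the $f_i(\theta)$ gives a non-trivial relation between the $g_j(\theta)$ with coefficients in $E$. Apply Proposition \ref{prop:uniform}.

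(ii). Among the monomials of degree at most $\delta$ in $f_1,\ldots,f_m$, choose a basis of their $\Q(x)$-span. Expressing each other monomial in this basis gives a functional relation. Let $b\in\Q[x]$ be a common denominator of these relations. By (i), at almost all rational points we have $b(\theta)\ne0$ and the basis monomials have independent values. Subtracting from $R$ a rational combination of the functional relations, specialized at $\theta$, leaves a relation between the basis monomials. This must be zero. The same combination of functional relations, multiplied by $b(x)/b(\theta)$, is the required $\widetilde R$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:hurwitz} and \ref{cor:mellin}]
The multiple Hurwitz zeta functions of weight at most $w$ are bounded on $\re x\ge0$. Ordered by length of index, they satisfy by \eqref{eq:hurwitz} a triangular system with unit diagonal and no pole other than $-1$. By Lemma \ref{lem:tri} they belong to $\cA$. Bouillot \cite{Bou} proved that the multiple Hurwitz zeta functions, including $1$, are linearly independent over $\C(x)$. So Theorem \ref{thm:main}(i) applies.

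For Corollary \ref{cor:mellin}, Proposition \ref{prop:mellin} shows that $f\in\cA$. A meromorphic function on $\C$ which is algebraic over $\C(x)$ is rational. So if $f$ is not rational, Theorem \ref{thm:main}(i) applies to $1,f,\ldots,f^\delta$.
\end{proof}

\section{A difference equation for the GEM\texorpdfstring{$(\theta)$}{(theta)} case}\label{sec:gem}

We start from the following formula of \cite[Section 3]{DPT}, after a shift of the summation indices. For $k\ge2$ and $\theta>0$,
\begin{equation}\label{eq:uk}
u_k(\theta)=\theta^k\sum_{1<n_1<\cdots<n_{k-1}}\frac1{(\theta+n_1)\cdots(\theta+n_{k-1})}\cdot\frac{n_{k-1}!}{(\theta)_{n_{k-1}+1}} .
\end{equation}
Define
\[
a_m:=\frac{(x+t)_m\,m!}{(x)_{m+1}^2},\qquad\Phi(x,t):=\sum_{m\ge0}a_m=\sum_{i\ge0}\phi_i(x)\,t^i .
\]
Since $a_m=O(m^{\re(t-x)-1})$, the series converges locally uniformly for $|t|<\re x$. When $\re x\ge2$ and $|t|\le1$,
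\[
|a_m|=\frac{m!}{|x+m|\,|(x)_{m+1}|}\prod_{l=0}^{m-1}\Big|1+\frac t{x+l}\Big|\le\frac1{2(m+1)(m+2)} .
\]
So each $\phi_i$ is holomorphic for $\re x>0$ and bounded for $\re x\ge2$. Grouping the terms of \eqref{eq:uk} by $m=n_{k-1}$ gives
\begin{equation}\label{eq:gf}
\sum_{k\ge2}u_k(x)\,x^{-k}t^{k-2}=\frac{x(x+1)}{(x+t)(x+t+1)}\,\big(\Phi(x,t)-a_0-a_1\big).
\end{equation}
Hence $u_k-x^k\phi_{k-2}$ is a $\Q(x)$-linear combination of $1,\phi_0,\ldots,\phi_{k-3}$. In particular
\begin{equation}\label{eq:u2}
u_2(x)=x^2\phi_0(x)-1-\frac x{(x+1)^2}.
\end{equation}

\begin{lemma}\label{lem:phi}
We have $(x-t)\,\Phi(x,t)+(x+t)\,\Phi(x+1,t)=2/x$.
\end{lemma}

\begin{proof}
Put $b_m:=(m+2x)a_m$. We have
\[
\frac{a_{m+1}}{a_m}=\frac{(x+t+m)(m+1)}{(x+m+1)^2},\qquad(m+1)(m+1+2x)=(x+m+1)^2-x^2,
\]
and so
\[
b_m-b_{m+1}=(x-t)\,a_m+\frac{x^2(x+t+m)}{(x+m+1)^2}\,a_m .
\]
The last term is $x+t$ times the $m$th term of $\Phi(x+1,t)$. Sum over $m$, using $b_0=2/x$ and $b_m\to0$.
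\end{proof}

Expanding in powers of $t$, we obtain
\begin{equation}\label{eq:phirec}
\begin{aligned}
\phi_0(x+1)&=-\phi_0(x)+2x^{-2},\\
\phi_i(x+1)&=-\phi_i(x)+2x^{-1}\phi_{i-1}(x)+\cdots\qquad(i\ge1),
\end{aligned}
\end{equation}
where the dots stand for a combination of $1,\phi_0,\ldots,\phi_{i-2}$ with coefficients in $\Q[1/x]$. By Lemma \ref{lem:tri}, all the $\phi_i$, and hence all the $u_k$, belong to $\cA$. The first equation also gives $\phi_0(x)=2\sum_{n\ge0}(-1)^n(n+x)^{-2}$. For example, $u_2(1)=\zeta(2)-5/4$, and $u_2(1/2)$ is twice Catalan's constant minus $11/9$.

\begin{proposition}\label{prop:indep}
The functions $\phi_0,\phi_1,\ldots$ are algebraically independent over $\C(x)$.
\end{proposition}

\begin{proof}
Let $\cR_{-1}:=\C(x)$ and $\cR_i:=\C(x)[X_0,\ldots,X_i]$. Let $\sigma$ be the automorphism which sends $x$ to $x+1$ and $X_i$ to $-X_i+W_i$, where $W_i\in\cR_{i-1}$ is read from \eqref{eq:phirec}. Write $\partial_i:=\partial/\partial X_i$. Then $W_0=2/x^2$ and $\partial_{i-1}W_i=2/x$ for $i\ge1$. Moreover $\partial_i\sigma=-\sigma\partial_i$ on $\cR_i$.

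For $v\in\C(x)$, the function $v(x+1)\pm v(x)$ cannot have exactly one finite pole. This follows by looking at the leftmost and the rightmost pole of $v$ in a coset of $\Z$.

Call a non-zero $G$ an \emph{eigenvector} if $\sigma G\in\C(x)G$. We show by induction on $i$ that all eigenvectors in $\cR_i$ lie in $\C(x)$. Suppose that $G\in\cR_i$ is an eigenvector of degree $e\ge1$ in $X_i$. Then $\partial_i^{e-1}G$ and $\partial_i^eG$ are eigenvectors, and the second lies in $\C(x)$ by induction. Their quotient is an eigenvector $X_i-v$ with $v\in\cR_{i-1}$. Its eigenvalue must be $-1$, so
\[
\sigma v+v=W_i .
\]
For $i=0$ this is impossible, as $W_0$ has exactly one pole. For $i\ge1$, the polynomial $v':=\partial_{i-1}v$ satisfies $v'-\sigma v'=2/x$. For the same reason $v'\notin\C(x)$. Let $X_j$ be the last variable on which $v'$ depends. Then $v'':=\partial_jv'$ is non-zero and $\sigma v''=-v''$. By induction $v''\in\C(x)$. But no non-zero rational function satisfies $v''(x+1)=-v''(x)$. This proves the claim.

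Now suppose that $\phi_0,\ldots,\phi_i$ are dependent, with $i$ minimal. Their relations form a prime ideal of height one in $\cR_i$, which is therefore generated by a single $G\notin\C(x)$. By \eqref{eq:phirec}, $\sigma G$ is a relation of the same total degree. So $G$ is an eigenvector, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gem}]
By \eqref{eq:gf} and Proposition \ref{prop:indep}, the functions $u_2,\ldots,u_k\in\cA$ are algebraically independent over $\C(x)$. Apply Theorem \ref{thm:main}(ii).
\end{proof}

\section{Rational values of \texorpdfstring{$u_2$}{u2} and of the Hurwitz zeta function}\label{sec:log}

When a single function satisfies an equation of first order, all its powers are available at no cost in dimension. This is the source of the stronger bound.

\begin{proof}[Proof of Theorem \ref{thm:log}]
By \eqref{eq:u2} and \eqref{eq:phirec}, for rational $\theta>0$ the number $u_2(\theta)$ is rational exactly when $\phi_0(\theta+2)$ is. So we replace $u_2$ by $f(x):=\phi_0(x+2)$, and put $k=2$ in that case. In both cases $f$ is holomorphic and bounded on $\re x\ge0$, and
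\[
f(x+1)=\pm f(x)+a(x+b)^{-k}
\]
with integers $a\ne0$ and $b\ge1$. Also $f$ has infinitely many poles, so it is not algebraic over $\C(x)$.

Let $Q\ge2$, let $\Theta$ be the set of points to be counted, and put $N:=\lceil300k\log Q\rceil$. We show that $L:=|\Theta|<4N^2$. Suppose not. The vector $Y:=(1,f,\ldots,f^{N-1})$ satisfies a triangular system $M$, and neither $M$ nor $M^{-1}$ has a pole in $\re x>-1$.

Let $n\to\infty$ through multiples of $4$. In the variable $z=(x-2n)/n$, apply Lemma \ref{lem:box} to the $U=N^2n$ functions
\[
\binom xjf(x)^i,\qquad0\le j<Nn,\quad0\le i<N,
\]
with $\nu=1$, $\rho=2$, $d=0$, $\ell=U/4$ and $H=2^{\ell/2}$. On $|z|\le2$ we have $|\binom xj|\le(4n+Nn)^j/j!\le e^{(N+4)n}$, so we may take $A=e^{(N+5)n}$. We obtain a non-zero polynomial vector $P$, of degree less than $Nn$, such that $F:=PY$ satisfies
\[
|F(x)|\le e^{(N+5)n+o(n)}\,2^{-N^2n/8}\qquad(|x-2n|\le n).
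\]

Let $x=\theta+j$ with $\theta\in\Theta$ and $2n\le j<3n$. By Lemma \ref{lem:den}, for large $n$ the value $f(x)$ is a rational number with denominator at most $Q^{16kn}$, and $F(x)$ is a rational number with denominator at most $Q^{17kNn}$. The choice of $N$ makes $Q^{17kNn}|F(x)|<1$. So $F$ vanishes at all these points.

Since $Nn\le Ln/(4N)$, Lemma \ref{lem:zero} applies with $\nu=1$, $y=Y$ and $G=P$. It shows that $F$ vanishes on $\theta+\N_0$ for some $\theta\in\Theta$. But $F$ is holomorphic and of polynomial growth on $\re x\ge0$, so it vanishes identically by Carlson's theorem \cite[Section 5.8]{Ti}. This makes $f$ algebraic over $\C(x)$, a contradiction.
\end{proof}

\end{document}
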